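\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\C}{{\mathbb C}}
\newcommand{\OF}{{\mathfrak o}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\GSO}{{\rm GSO}}
\newcommand{\St}{{\rm St}}
\newcommand{\SK}{{\rm SK}}
\newcommand{\JL}{{\rm JL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Sch}{{\mathcal S}}
\newcommand{\Lat}{{\mathcal L}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\triv}{1_{\GL(2)}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\renewcommand{\labelenumi}{{\rm\roman{enumi})}}

\swapnumbers
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
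\newtheorem{theorem}[lemma]{Theorem}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large A short determination of the Bessel functionals for $\GSp(4)$}

\vspace{4ex}
\begin{minipage}{0.85\textwidth}
\small{\sc Abstract.} Roberts and Schmidt showed that every infinite-dimensional irreducible representation of a $p$-adic $\GSp(4)$ has a Bessel functional. They also listed, and proved unique, the split functionals of all irreducible representations, and all functionals of the members of $L$-packets containing a non-supercuspidal representation. We give a short proof of these theorems, for every $p$. The split case comes from one exchange of roots and a symmetry. In the non-split case the main step is that an intertwining operator acts on twisted Jacquet modules as an average over the torus.
\end{minipage}
\end{center}

\tableofcontents

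\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Fix a finite extension $F$ of $\mathbb Q_p$ and a non-trivial additive character $\psi$ of $F$. Write $G=\GSp(4,F)$ for the similitude group of the form $\mat{0}{1_2}{-1_2}{0}$. Its Siegel parabolic subgroup $P=MN$ is made up of the matrices
$$
 m(A,c)=\begin{bmatrix}A&\\&c\,{}^t\!A^{-1}\end{bmatrix}\in M,\qquad
 n(X)=\begin{bmatrix}1&X\\&1\end{bmatrix}\in N,
$$
with $A\in\GL(2,F)$, $c\in F^\times$ and $X$ symmetric. An invertible symmetric matrix $S$ gives the \emph{non-degenerate} character $\theta(n(X))=\psi(\tr(SX))$ of $N$. This character is fixed by the torus
$$
 T=\{t\in\GL(2,F):\ {}^ttSt=\det(t)S\},
$$
embedded in $G$ by $t\mapsto m(t,\det t)$. We have $T\cong L^\times$ for a quadratic algebra $L$, and $\theta$ is \emph{split} if $L=F\times F$. For a character $\Lambda$ of $T$, the \emph{$(\Lambda,\theta)$-Bessel functionals} of a representation $V$ of $G$ are the non-zero elements of
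$$
 \Hom_{TN}(V,\Lambda\otimes\theta)=\Hom_T(V_{N,\theta},\Lambda),
$$
where $V_{N,\theta}$ is the twisted Jacquet module. They are \emph{unique} if this space has dimension at most one.

We reprove, in full, the three main results of Roberts and Schmidt (Theorems 6.1.4, 6.2.2 and 6.3.2 of \cite{RS}). Let $V$ be irreducible and admissible.
\begin{itemize}
\item Unless $V$ is one-dimensional, it has a Bessel functional (Theorem \ref{existence}).
\item The split Bessel functionals of $V$ are given by an explicit list, and are unique (Theorems \ref{table} and \ref{uniqueness}).
\item The same holds for non-split functionals when the $L$-packet of $V$ has a non-supercuspidal member (Theorems \ref{table} and \ref{uniqueness}).
\end{itemize}

The proof in \cite{RS} uses tables of $P_3$-filtrations, zeta integrals, a cell-by-cell computation of the twisted Jacquet modules of induced representations, and theta lifts from three kinds of quadratic spaces. Four observations remove most of this.

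First, for split $\theta$ an exchange of roots shows that $V_{N,\theta}$ has the shape of a Kirillov model. Existence and uniqueness then follow from the ordinary Jacquet module of $V$ and Galois conjugation. No $P_3$-tables, zeta integrals or split Mackey computations are needed. Second, for non-split $\theta$ one average over a compact subgroup of $N$ disposes of all non-open cells, for both maximal parabolic subgroups at once. Third, the intertwining operator whose image is a representation of type Vb, Vc, VIc or XIb is essentially the projection onto $T$-fixed vectors (Proposition \ref{radon}). This settles groups V, VI and XI together, without theta lifts. Fourth, the four remaining families, VIIIb, IXb, Va$^*$ and XIa$^*$, come from compact orthogonal groups, where the twisted Jacquet module is found by evaluating functions at one or two points. Everything else is subtraction.

No result of \cite{RS} is used. The results we quote are stated in Sect.~\ref{notation} and Sect.~\ref{weilsec}, and none of them concerns Bessel functionals on $G$.

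Several ideas are borrowed. Combining Mackey theory, Weil representations and subtraction is the plan of both Prasad and Takloo-Bighash \cite{PT} and \cite{RS}; Lemmas \ref{open} and \ref{weil} are versions of computations in those papers. The metaplectic step in Theorem \ref{existence} is the one in \cite{RS}, and goes back to Howe's theory of rank \cite{Ho}. Using that theorem to complete the case IXb is also taken from \cite{RS}. Exchange of roots is a standard tool; see \cite{GRS}. The work closest to Sect.~\ref{splitsec} is that of R\"osner and Weissauer \cite{RW}. They analyze split Bessel modules through the affine group, torus eigenvectors and the Siegel exponents with their Galois conjugates, while quoting classification and uniqueness from \cite{RS}. That Saito--Kurokawa representations have only $T$-invariant Bessel functionals goes back to Piatetski-Shapiro \cite{PS}. Following an intertwining operator through a twisted Jacquet module is the idea of Shahidi's local coefficients; see \cite{FG} and Sect.~3 of \cite{HY} for Bessel functionals, and \cite{Speh} for an inner form of a general linear group. Proposition \ref{radon} combines this idea with a $p$-adic form of a classical fact: the Fourier transform of a function of degree $-2$ in three variables is a Radon transform. We do not know of an earlier use of this fact for the present problem.

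\section{Notation and quoted results}\label{notation}

All representations are smooth. The symbols $\OF$, $\p$, $\varpi$ and $\ord$ have their usual meaning for $F$, and $\nu=|\cdot|$. We put $\psi^a(x)=\psi(ax)$. We write $\Sch$ for spaces of locally constant, compactly supported functions, and $\one$ for a trivial character.

\subsection{Subgroups and normal forms}

Let $e_1,e_2,f_1,f_2$ be the standard basis of $F^4$; interchanging $f_1$ and $f_2$ gives the coordinates of \cite{RS}. Put
$$
 n(z,y,x)=n(\mat zyyx),\qquad u(r)=m(\mat 1r01,1),\qquad
 \epsilon=\mat01{-1}0,\qquad w=\mat0\epsilon{-\epsilon}0 .
$$
Then $w^2=1$ and $w\,m(A,c)\,w=m(cA/\det A,c)$, so $w$ commutes with $T$. The products $u(r)n(z,y,x)$ form a maximal unipotent subgroup $U$, and
\begin{equation}\label{comm}
 u(r)\,n(z,y,x)\,u(-r)=n(z+2ry+r^2x,\ y+rx,\ x).
\end{equation}
The Klingen parabolic subgroup $Q$ is the stabilizer of $Fe_1$. Its radical $N_Q=\{u(r)n(z,y,0)\}$ is a Heisenberg group with center $Z^J=\{n(z,0,0)\}$. Its Levi factor consists of the elements $k(t,g)$ acting by $t$ on $e_1$, by $g\in\GL(2,F)$ on $\langle e_2,f_2\rangle$, and by $t^{-1}\det g$ on $f_1$. The modulus characters are $\delta_P=|c^{-1}\det A|^3$ and $\delta_Q=|t^2/\det g|^2$.

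Conjugation by $M$ replaces $S$ by any $c\,{}^t\!ASA$, so two normal forms suffice.
\begin{itemize}
\item \emph{Split:} $\theta(n(z,y,x))=\psi(y)$ and $T=\{\diag(a,b,b,a)\}$.
\item \emph{Non-split:} $S=\diag(1,-d)$ with $d$ a non-square. Here $T=L^\times$, where $L=F+F\delta$ and $\delta=\mat0d10$. We put $j=\diag(1,-1)$.
\end{itemize}
The element $m(\mat0110,1)$, respectively $m(j,1)$, fixes $\theta$ and induces Galois conjugation on $T$. Therefore
\begin{equation}\label{galois}
 \text{the $T$-module $V_{N,\theta}$ is isomorphic to its Galois conjugate.}
\end{equation}
The conjugate of a character $\Lambda$ is written $\Lambda'$. For a character $\sigma$ of $F^\times$ we put $\sigma_L=\sigma\circ{\rm N}_{L/F}$. Twisting $V$ by $\sigma$ twists $V_{N,\theta}$ by $\sigma_L$.

\subsection{Induced representations}\label{reps}

For an irreducible representation $\pi$ of $\GL(2,F)$, with central character $\omega_\pi$, let $\pi\rtimes\sigma$ and $\chi\rtimes\pi$ be the normalized inductions of $m(A,c)\mapsto\sigma(c)\pi(A)$ and $k(t,g)\mapsto\chi(t)\pi(g)$. Let $\alpha\otimes\beta$ run through the constituents of the normalized Jacquet module of $\pi$. By the geometric lemma (2.12 of \cite{BZ77}), the semisimplified normalized Jacquet modules along $N$ are
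\begin{equation}\label{geom}
\begin{aligned}
 r_P(\pi\rtimes\sigma)&=\pi\otimes\sigma+\pi^\vee\otimes\omega_\pi\sigma+\textstyle\sum(\alpha\times\beta^{-1})\otimes\beta\sigma,\\
 r_P(\chi\rtimes\pi)&=\textstyle\sum\big((\chi\times\alpha\beta^{-1})\otimes\beta+(\chi^{-1}\times\alpha\beta^{-1})\otimes\chi\beta\big).
\end{aligned}
\end{equation}

We use the classification of Sally and Tadi\'c \cite{ST}, with the labels of Sect.~2.2 and Table A.1 of \cite{NF}. The irreducible non-supercuspidal representations are those of types I to XIb in the table of Theorem \ref{table}. There $\pi$ is supercuspidal, with $\omega_\pi=\one$ in group XI. The character $\xi$ belongs to a quadratic field extension $E/F$, and $\pi(\mu)$ is the supercuspidal representation attached to a character $\mu\neq\mu'$ of $E^\times$. The generic types are I, VII, X and those labelled ``a'' without a star. The parameters satisfy
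\begin{equation}\label{conditions}
\begin{aligned}
 &\text{I: }\ \chi_1,\ \chi_2,\ \chi_1\chi_2,\ \chi_1\chi_2^{-1}\neq\nu^{\pm1};
 &\qquad&\text{II: }\ \chi^2\neq\nu^{\pm1},\ \chi\neq\nu^{\pm3/2};\\
 &\text{III: }\ \chi\neq\one,\nu^{\pm2};
 &&\text{X: }\ \omega_\pi\neq\nu^{\pm1}.
\end{aligned}
\end{equation}

Let $\pi$ be square-integrable with $\omega_\pi=\one$. Then $\nu^{1/2}\pi\rtimes\nu^{-1/2}\sigma$ has two constituents: a generic one, and the non-generic Langlands quotient $\sigma\SK(\pi)$. They are Va and Vb for $\pi=\xi\St$, VIa and VIc for $\pi=\St$, and XIa and XIb for supercuspidal $\pi$. Type Vc is the twist of Vb by $\xi$. By the Langlands classification (XI.2 of \cite{BW}, IV.2 of \cite{Wa03}), $\SK(\pi)$ is the image of
\begin{equation}\label{intertwiner}
 \mathcal M:\ \nu^{1/2}\pi\rtimes\nu^{-1/2}\longrightarrow\nu^{-1/2}\pi\rtimes\nu^{1/2},\qquad
 (\mathcal Mf)(g)=\int f(w\,n(X)\,g)\,dX.
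\end{equation}
The integral converges absolutely after pairing with any vector of $\pi^\vee$. Likewise, IXb is the unique irreducible subrepresentation of $\nu^{-1}\xi\rtimes\nu^{1/2}\pi(\mu)$. We also need these identities in the Grothendieck group:
\begin{equation}\label{relations}
\begin{aligned}
 \nu^{3/2}\triv\rtimes\nu^{-3/2}\sigma&={\rm IVb}+{\rm IVd},&\qquad
 \one\rtimes\sigma\triv&={\rm VIc}+{\rm VId},\\
 \nu^2\rtimes\nu^{-1}\sigma\triv&={\rm IVc}+{\rm IVd},&
 \nu^{1/2}\triv\rtimes\nu^{-1/2}\sigma&={\rm VIb}+{\rm VId},\\
 \nu^2\rtimes\nu^{-1}\sigma\St&={\rm IVa}+{\rm IVb},&
 \one\rtimes\pi&={\rm VIIIa}+{\rm VIIIb},\\
 \nu^{1/2}\xi\triv\rtimes\xi\nu^{-1/2}\sigma&={\rm Vb}+{\rm Vd},&
 \nu\xi\rtimes\nu^{-1/2}\pi(\mu)&={\rm IXa}+{\rm IXb}.
\end{aligned}
\end{equation}
The supercuspidal representations that share an $L$-packet with a non-supercuspidal one are of types Va$^*$ and XIa$^*$ \cite{GT1}. Their definition is recalled in Sect.~\ref{four}.

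\subsection{Four standard facts}

{\bf(A)} Twisted Jacquet functors for unipotent groups are exact. A vector $v$ has image zero in $V_{N,\theta}$ if and only if $\int_{N_0}\theta(n)^{-1}nv\,dn=0$ for all large compact open subgroups $N_0$ (2.33 and 2.35 of \cite{BZ76}).

As a consequence, if $W$ is a representation of $F$ with $W_{F,\psi^a}=0$ for all $a\neq0$, then $F$ acts trivially. Indeed, all twisted Jacquet modules of $\ker(W\to W_F)$ vanish. So this kernel has no irreducible subquotient, and is zero.

\medskip\noindent
{\bf(B)} For a representation $W$ of the affine group $F^\times\ltimes F$ there is an exact sequence of $F^\times$-modules
$$
 0\longrightarrow\Sch(F^\times)\otimes W_{F,\psi}\longrightarrow W\longrightarrow W_F\longrightarrow0,
$$
with $F^\times$ acting on $\Sch(F^\times)$ by translation (5.12 of \cite{BZ76}).

\medskip\noindent
{\bf(C)} A representation $W$ of a three-dimensional Heisenberg group $\mathcal H$ with non-trivial central character equals $\Sch(F)\otimes W_0$. Here $\Sch(F)$ is the Schr\"odinger representation and $W_0=\Hom_{\mathcal H}(\Sch(F),W)$. A group acting compatibly on $\mathcal H$, $W$ and $\Sch(F)$ therefore acts on $W_0$. The group $\SL(2,F)$ acts on $\mathcal H$, and a non-split double cover $\widetilde\SL(2,F)$ acts compatibly on $\Sch(F)$, with the non-trivial element of the kernel acting by $-1$ (Chapter 2 of \cite{MVW}).

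\medskip\noindent
{\bf(D)} Let $L$ be a field. Since $T/F^\times$ is compact, a $T$-module $W$ on which $F^\times$ acts by a character $\omega$ is a direct sum of characters. Let $[W]$ be their formal sum, with multiplicities. Let $\Sigma$ be the sum of all $\Lambda$ with $\Lambda|_{F^\times}=\omega$, each taken once. Embed $L$ in the quaternion division algebra $H$. For an infinite-dimensional irreducible representation $\pi$ of $\GL(2,F)$,
\begin{equation}\label{toric}
 [\pi]+[\pi^\JL]=\Sigma
\end{equation}
(p.~1297 of \cite{Tu}; see also \cite{Wa85}). Here $\pi^\JL$ is the Jacquet--Langlands transfer to $H^\times$, taken to be zero outside the discrete series. In particular $[\chi\St]=\Sigma-\chi_L$.

\section{The split case}\label{splitsec}

In this section $\theta$ is split. Let $V$ have central character $\omega$. We let $a\in F^\times$ act on $V_{N,\theta}$ through $t_a=\diag(a,1,1,a)$. A character $\Lambda$ with $\Lambda|_{F^\times}=\omega$ is determined by $\lambda(a)=\Lambda(t_a)$, and $\Lambda'$ corresponds to $\omega\lambda^{-1}$.

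\subsection{An exchange of roots}

For $V$ of finite length, define the formal sum
$$
 e(V)=\sum\nu^{1/2}\omega_\rho\,\sigma,
$$
taken over the constituents $\rho\otimes\sigma$ of $r_P(V)$ with $\rho$ infinite-dimensional. It is additive in $V$. For an irreducible representation of $G$ or $\GL(2,F)$, let $\gamma$ be $1$ if it is generic and $0$ otherwise. By \cite{Rod} this is the dimension of its space of Whittaker functionals. From \eqref{geom},
\begin{equation}\label{eind}
 e(\pi\rtimes\sigma)=\nu^{1/2}\sigma\big(\gamma(\pi)(\one+\omega_\pi)+\alpha_\pi\big),\qquad
 e(\chi\rtimes\pi)=\nu^{1/2}(\one+\chi)\,\alpha_\pi .
\end{equation}
Here $\alpha_\pi=\sum\alpha$ is $\chi_1+\chi_2$, $\nu^{1/2}\chi_1$, $\nu^{-1/2}\chi_1$ or $0$, according as $\pi$ is $\chi_1\times\chi_2$, $\chi_1\St$, $\chi_1\triv$ or supercuspidal.

\begin{lemma}\label{exchange}
For irreducible $V$ there is an exact sequence of $F^\times$-modules
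$$
 0\longrightarrow\Sch(F^\times)^{\gamma(V)}\longrightarrow V_{N,\theta}\longrightarrow C\longrightarrow0,
$$
where $C$ is finite-dimensional with semisimplification $e(V)$.
\end{lemma}

\begin{proof}
By \eqref{comm}, $U/Z^J$ is a Heisenberg group with center the $y$-coordinate. It acts on $W=V_{N\cap N_Q,\theta}$ with central character $\psi$. The formulas
$$
 (u(r)f)(s)=f(s+r),\qquad (n(0,y,x)f)(s)=\psi(y+xs)f(s),\qquad (t_af)(s)=f(s/a)
$$
give its Schr\"odinger representation and a compatible action of $F^\times$. Write $W=\Sch(F)\otimes W_0$ as in (C).

Coinvariants for the $x$-coordinate are given by evaluation at $s=0$, so $V_{N,\theta}\cong W_0$. Coinvariants for the $u(r)$ are given by integration over $s$, so $V_{N_Q,\psi(y)}\cong\nu\otimes W_0$. Conjugation by $k(1,\epsilon)$ carries the character $\psi(y)$ of $N_Q$ to $\psi(r)$, and $t_a$ to $\diag(a,a,1,1)$. Hence
$$
 V_{N,\theta}\cong\nu^{-1}\otimes V_{N_Q,\psi(r)},
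$$
with $a$ acting on the right through $\diag(a,a,1,1)$.

These matrices and the $n(0,0,x)$ form an affine group acting on $V_{N_Q,\psi(r)}$. Apply (B). The $\psi$-coinvariants are the Whittaker quotient of $V$, of dimension $\gamma(V)$. The ordinary coinvariants are the Whittaker quotient of the $M$-module $V_N=\delta_P^{1/2}r_P(V)$. Each constituent $\rho\otimes\sigma$ with $\rho$ generic contributes to it one line, on which $F^\times$ acts by $\nu^{3/2}\omega_\rho\sigma$. Since $\nu^{-1}\otimes\Sch(F^\times)\cong\Sch(F^\times)$, the lemma follows.
\end{proof}

\subsection{Consequences}

\begin{proposition}\label{split}
Let $V$ be irreducible, and put $h(\lambda)=\dim\Hom_{F^\times}(V_{N,\theta},\lambda)$.
\begin{enumerate}
\item Suppose $V$ is not generic. Then $h(\lambda)\neq0$ exactly when $\lambda$ occurs in $e(V)$, and $h(\lambda)$ is at most its multiplicity there. If $\lambda$ occurs in $e(V)$, so does $\omega\lambda^{-1}$.
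\item Suppose $V$ is generic. Then $h(\lambda)\geq1$ for every $\lambda$. If $h(\lambda)>1$, then both $\lambda$ and $\omega\lambda^{-1}$ occur in $e(V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case i) we have $V_{N,\theta}=C$, and the last assertion is \eqref{galois}.

In case ii), take the part of $V_{N,\theta}$ on which $\OF^\times$ acts by $\lambda$. It is a module over the principal ideal domain $\C[X,X^{-1}]$, with $X$ acting as $\varpi$. By Lemma \ref{exchange} it has a free submodule of rank one and finite codimension. So it is the direct sum of a free module of rank one and a finite-dimensional module. The free summand contributes exactly $1$ to $h(\lambda)$. If the other summand contributes, then $V_{N,\theta}$ has a $\lambda$-eigenvector, and by \eqref{galois} also an $\omega\lambda^{-1}$-eigenvector. As $\Sch(F^\times)$ has no eigenvectors, both have non-zero image in $C$.
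\end{proof}

\begin{corollary}\label{eSK}
If $\pi$ is square-integrable with $\omega_\pi=\one$, then $e(\SK(\pi))=\one$.
\end{corollary}

\begin{proof}
By \eqref{eind}, $e(\nu^{1/2}\pi\rtimes\nu^{-1/2})$ is $\one+\nu$ for supercuspidal $\pi$, and $\one+\nu+\nu\chi$ for $\pi=\chi\St$ with $\chi^2=\one$. By Proposition \ref{split} i), the set of characters in $e(\SK(\pi))$ is stable under inversion, so only $\one$ can occur. It does occur: by \eqref{intertwiner} and Frobenius reciprocity, $r_P(\SK(\pi))$ contains $\nu^{-1/2}\pi\otimes\nu^{1/2}$.
\end{proof}

\section{Induced representations in the non-split case}

In this section and the next, $\theta$ is non-split. We put $b(V)=[V_{N,\theta}]$. This is additive in $V$, and the coefficient of $\Lambda$ is $\dim\Hom_{TN}(V,\Lambda\otimes\theta)$. We abbreviate $\theta(n(X))$ to $\theta(X)$.

\subsection{The open orbit}

\begin{lemma}\label{open}
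Let $\pi$ be an irreducible representation of $\GL(2,F)$.
\begin{enumerate}
\item For $f\in\pi\rtimes\sigma$, the integral $\ell(f)=\int_\Lat f(w\,n(X))\,\theta(X)^{-1}dX$ has the same value for all large lattices $\Lat$ of symmetric matrices. It induces an isomorphism $(\pi\rtimes\sigma)_{N,\theta}\cong\sigma\pi|_T$. Thus $b(\pi\rtimes\sigma)=[\sigma\pi]$.
\item We have $b(\chi\rtimes\pi)=\gamma(\pi)\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be $P$ or $Q$, the stabilizer of $\mathcal X_P=\langle e_1,e_2\rangle$ or $\mathcal X_Q=Fe_1$. Let $I$ be the representation induced from $R$. Let $I^\circ$ be the $P$-stable subspace of functions supported in the open set
$$
 O=\{g\in G:\ g\mathcal X_P\cap\mathcal X_R=0\}.
$$
Choose $r_0$ with $\psi(r_0)\neq1$. For non-zero $v\in\mathcal X_P=F^2$ we have ${}^tvSv\neq0$, so we may put $n_v=n(r_0\,v\,{}^tv/{}^tvSv)$. This is a transvection along $v$ with $\theta(n_v)\neq1$. It depends continuously on the line $Fv$, so all the $n_v$ lie in one compact open subgroup $N_0$ of $N$.

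For $f\in I$, the average $f_0=\vol(N_0)^{-1}\int_{N_0}\theta(n)^{-1}nf\,dn$ has the same image as $f$ in $I_{N,\theta}$. If $g\notin O$, choose $v$ with $gv\in\mathcal X_R$. Then $gn_vg^{-1}$ is a transvection along $gv$, and so lies in the unipotent radical of $R$. Hence $f_0(g)=f_0(gn_v)=\theta(n_v)f_0(g)$, and $f_0(g)=0$. Thus $f_0\in I^\circ$, and by exactness $I_{N,\theta}=I^\circ_{N,\theta}$.

i) Here $O=PwN$ and $I^\circ\cong\Sch(N)\otimes\pi$. So $\ell$ is defined on $I^\circ$ and identifies $I^\circ_{N,\theta}$ with the space of $\pi$. On a vector $n(X)f-\theta(X)f$ the integral vanishes as soon as $X\in\Lat$. Therefore $\ell$ is defined on all of $I$. Since $w$ commutes with $T$ and $\delta_P|_T=\one$, we have $\ell(tf)=\sigma(\det t)\pi(t)\ell(f)$.

ii) The group $T$ is transitive on the lines of $F^4/\mathcal X_P$, so $TN$ is transitive on the lines of $F^4$ outside $\mathcal X_P$. The stabilizer of $Fwe_1=Ff_2$ is $F^\times Z^J$. So $I^\circ$ is compactly induced from $F^\times Z^J$ to $TN$. In the inducing representation $F^\times$ acts by $\chi\omega_\pi$, and $Z^J$ acts on $\pi$ through the lower unipotent subgroup of $\GL(2,F)$. Both $F^\times Z^J$ and $TN$ are unimodular, and $\theta$ is non-trivial on $Z^J$. By Frobenius reciprocity (2.29 of \cite{BZ76}), for $\Lambda|_{F^\times}=\chi\omega_\pi$ the space $\Hom_{TN}(I^\circ,\Lambda\otimes\theta)$ is the space of Whittaker functionals of $\pi$.
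\end{proof}

\subsection{The intertwining operator}

\begin{proposition}\label{radon}
Let $\pi$ be square-integrable with $\omega_\pi=\one$. Use $\ell$ to identify the twisted Jacquet modules of both sides of \eqref{intertwiner} with $\pi$. Then $\mathcal M$ induces a non-zero multiple of
$$
 v\longmapsto\int_{T/F^\times}\pi(tj)v\,dt .
$$
Consequently $\SK(\pi)_{N,\theta}\cong\pi^T$, the space of $T$-fixed vectors.
\end{proposition}

\begin{proof}
For invertible symmetric $X$ put $Y=-X/\det X$. Then $dX=|\det Y|^{-3}dY$, and matrix multiplication gives
$$
 w\,n(X)\,w=n(Y)\,m(Y\epsilon,1)\,w\,n(Y).
$$
A function $f$ in the source of $\mathcal M$ satisfies $f(m(A,1)g)=|\det A|^2\pi(A)f(g)$. Hence, in the weak sense,
\begin{equation}\label{convolution}
 (\mathcal Mf)(w\,n(X_0))=\int|\det Y|^{-1}\,\pi(Y\epsilon)\,f(w\,n(X_0+Y))\,dY .
\end{equation}
Fix $v\in\pi$ and $v^\vee\in\pi^\vee$, and put
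$$
 \kappa(Y)=|\det Y|^{-1}\langle\pi(Y\epsilon)v,v^\vee\rangle .
$$
Given a lattice $\Lat_0$, let $f$ be supported in $PwN$, with $f(w\,n(X))$ equal to $\vol(\Lat_0)^{-1}v$ on $\Lat_0$ and to zero elsewhere. The absolute convergence of \eqref{convolution} shows that $\kappa$ is integrable over every lattice. Now take $\Lat_0$ so small that $\theta$ is trivial on it. Then $\ell(f)=v$, and by Fubini's theorem
\begin{equation}\label{fourier}
 \langle\ell(\mathcal Mf),v^\vee\rangle=\int_\Lat\kappa(Y)\,\theta(Y)\,dY\qquad\text{for all large }\Lat .
\end{equation}

The matrix $Y\epsilon$ has trace zero, so $Y\epsilon=r\delta+zj$ with unique $r\in F$ and $z\in L$. We use $(r,z)$ as coordinates, and normalize $dz$ so that $dY=dr\,dz$. Then $\theta(Y)=\psi(2dr)$, and $\kappa$ has two properties:
\begin{itemize}
\item $\kappa(ar,az)=|a|^{-2}\kappa(r,z)$ for $a\in F^\times$, because $\omega_\pi=\one$.
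\item $\kappa(1,z)=\kappa(0,z)$ for large $z$, because $\delta+zj=zj\,(1+(zj)^{-1}\delta)$ and the last factor tends to $1$.
\end{itemize}
Let $\OF_L$ be the ring of integers of $L$, and put $\Phi(i)=\int_{\varpi^{-i}\OF_L}\kappa(1,z)\,dz$. The first property gives
$$
 \int_{\varpi^{-k}\OF_L}\kappa(r,z)\,dz=\Phi(k+\ord\,r)\qquad(r\neq0).
$$
The same identity for $|\kappa|$, with Fubini's theorem, shows that each $\Phi(i)$ converges absolutely. The set $\varpi^{-i-1}\OF_L\setminus\varpi^{-i}\OF_L$ is a fundamental domain for $T/\varpi^{\mathbb Z}$. So the second property gives, for all large $i$,
$$
 \Phi(i+1)-\Phi(i)=\Delta,\qquad\text{where}\quad
 \Delta=\int_{T/\varpi^{\mathbb Z}}\langle\pi(zj)v,v^\vee\rangle\,\frac{dz}{|\det z|}.
$$

Let $\p^c$ be the largest fractional ideal on which $r\mapsto\psi(2dr)$ is trivial. In \eqref{fourier} take $\Lat=\p^{-l}\times\varpi^{-k}\OF_L$, with $l>-c$ large and $k$ much larger than $l$. The integral becomes
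$$
 \int_{\p^{-l}}\big(\Phi(k-l)+(l+\ord\,r)\Delta\big)\,\psi(2dr)\,dr
 =\Delta\sum_{i>-l}\int_{\p^i}\psi(2dr)\,dr
 =\Delta\sum_{i\geq c}\vol(\p^i).
$$
The last sum is positive and independent of $v$ and $v^\vee$, and $dz/|\det z|$ is a Haar measure on $T$. This proves the formula. The image of the resulting map is $\pi^T$. By exactness, this image is the twisted Jacquet module of the image of $\mathcal M$.
\end{proof}

\section{Weil representations of division algebras}\label{weilsec}

\subsection{The twisted Jacquet module}

Let $B$ be a quadratic field extension $E$ of $F$, or the quaternion division algebra $H$, with its norm form. Put $\chi_E=\xi$ and $\chi_H=\one$. The group $\GSO(E)=E^\times$ acts by multiplication, and $\GSO(H)=(H^\times\times H^\times)/F^\times$ acts by $x\mapsto h_1x\bar h_2$. In both cases the subgroup $K={\rm SO}(B)$ is compact. Let $G^+$ consist of the elements of $G$ whose multiplier is a norm from $B$. It is all of $G$ for $B=H$, and has index two for $B=E$.

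The pairs $(g,h)\in G^+\times\GSO(B)$ with equal multipliers act on $\Sch(B^2)$ by the Weil representation $\omega_B$ (Sect.~1 of \cite{Ro}). For an irreducible representation $\rho$ of $\GSO(B)$, put
$$
 \Theta^+(\rho)=\{\varphi\in\Sch(B^2)\otimes\rho:\ \varphi(hx)=\rho(h)\varphi(x)\text{ for }h\in K\},\qquad
 \Theta(\rho)={\rm Ind}_{G^+}^G\Theta^+(\rho).
$$
Here $g\in G^+$ acts by $\omega_B(g,h)\otimes\rho(h)$, for any $h$ with the same multiplier as $g$. If $\Gamma(x)$ is the Gram matrix of $x=(x_1,x_2)$, then
\begin{equation}\label{weilformulas}
\begin{aligned}
 (n(X)\varphi)(x)&=\psi(\tr(\Gamma(x)X))\,\varphi(x),\\
 (m(A,c)\varphi)(x)&=\chi_B(\det A)\,|c^{-1}\det A|^{\dim B/2}\,\rho(h)\varphi(h^{-1}xA).
\end{aligned}
\end{equation}
The elements $k(1,g)$ with $g\in\SL(2,F)$ act on the variable $x_2$ alone, by the Weil representation of $\SL(2,F)$.

\begin{lemma}\label{weil}
For a character $\mu$ of $E^\times$, the sum $b(\Theta(\mu))$ is $\mu+\mu'$ if $L\cong E$, and zero otherwise. For $B=H$, the multiplicity of $\Lambda$ in $b(\Theta(\rho_1\otimes\rho_2))$ is the product of its multiplicities in $[\rho_1]$ and $[\rho_2]$.
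\end{lemma}

\begin{proof}
By (A) and \eqref{weilformulas}, restriction identifies $\Theta^+(\rho)_{N,\theta}$ with the $K$-equivariant functions on $\Omega=\{x:\Gamma(x)=S\}$. For $B=E$, the other coset of $G^+$ leads in the same way to the equation $\Gamma(x)=cS$ with $c$ not a norm. This has no solution, since $x_1$ would have norm $c$. So $\Theta(\rho)_{N,\theta}=\Theta^+(\rho)_{N,\theta}$.

Every $K$-orbit in $\Omega$ contains a point $x=(1,x_2)$. Such a point lies in $\Omega$ exactly when $x_2$ has trace $0$ and square $d$, that is, when $\delta\mapsto x_2$ defines an embedding $\iota:L\to B$. We then have $xt=\iota(t)x$ for $t\in T$. Taking for $h$ left multiplication by $\iota(t)$ in \eqref{weilformulas}, we get $(t\varphi)(x)=\rho(h)\varphi(x)$.

For $B=E$ there is no embedding unless $L\cong E$. In that case the two embeddings give two free $K$-orbits, which contribute $\mu$ and $\mu'$.

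For $B=H$ embeddings exist and are all conjugate. So there is one orbit, with stabilizer $\{(t,\bar t^{-1}):t\in L^\times\}$. The value $\varphi(x)$ is an arbitrary vector fixed by this group, and $T$ acts on it through $\rho_1$. The $\Lambda$-eigenspace is therefore the tensor product of the $\Lambda$-eigenspace of $\rho_1$ and the $\Lambda'$-eigenspace of $\rho_2$. Galois conjugation of $L$ is inner in $H$, so $\Lambda'$ and $\Lambda$ have the same multiplicity in $\rho_2$.
\end{proof}

\subsection{The four remaining families}\label{four}

For $B=H$ we quote the following from Gan and Takeda (Theorem 8.1 of \cite{GT2}; see also Theorem 1.1 and Proposition 2.3 there, the latter resting on \cite{Ku}). The representation $\Theta(\rho_1\otimes\rho_2)$ is irreducible and non-generic. It is supercuspidal if $\rho_1\not\cong\rho_2$, and it is the non-generic summand of $\one\rtimes\pi$ if $\rho_1=\rho_2=\pi^\JL$. Thus
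\begin{equation}\label{lifts}
 {\rm VIIIb}=\Theta(\pi^\JL\otimes\pi^\JL),\qquad
 {\rm Va}^*=\Theta(\sigma1_{H^\times}\otimes\sigma\xi1_{H^\times}),\qquad
 {\rm XIa}^*=\Theta(\sigma1_{H^\times}\otimes\sigma\pi^\JL).
\end{equation}
The last two equations are the definitions of these types. For $B=E$ we do not have to determine the lift, because the following is enough.

\begin{lemma}\label{IXb}
If $\mu\neq\mu'$, the representation $L(\nu\xi,\nu^{-1/2}\pi(\mu))$ of type {\rm IXb} is a subquotient of $\Theta(\mu)$.
\end{lemma}

\begin{proof}
By its construction (Theorem 4.6 of \cite{JL}), $\pi(\mu)$ is induced from a representation $\pi^+$ of the group of matrices whose determinant is a norm. The space of $\pi^+$ consists of the $\phi\in\Sch(E)$ with $\phi(hx)=\mu(h)\phi(x)$ for $h\in K$. The group $\SL(2,F)$ acts by the Weil representation, and $\diag(1,h\bar h)$ sends $\phi$ to $|h\bar h|^{-1/2}\mu(h)\phi(h^{-1}\,\cdot\,)$.

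The map $\varphi\mapsto\varphi(0,\cdot\,)$ sends $\Theta^+(\mu)$ onto $\pi^+$. By \eqref{weilformulas} and the sentence after it, this map is $N_Q$-invariant and carries the action of $k(t,g)\in G^+$ to
$$
 \xi(t)\,|t|\,|\det g|^{-1/2}\,\pi^+(g)=\delta_Q^{1/2}(k(t,g))\cdot(\nu^{-1}\xi)(t)\cdot(\nu^{1/2}\pi^+)(g).
$$
Frobenius reciprocity for $Q\cap G^+\subset G^+$, followed by induction to $G$, gives a non-zero map $\Theta(\mu)\to\nu^{-1}\xi\rtimes\nu^{1/2}\pi(\mu)$. Its image contains the unique irreducible subrepresentation, which is IXb.
\end{proof}

\section{The three theorems}

\subsection{Existence}

\begin{theorem}\label{existence}
Every irreducible, admissible representation $V$ of $G$ that is not one-dimensional has a Bessel functional. If $V$ is supercuspidal and non-generic, all its Bessel functionals are non-split.
\end{theorem}

\begin{proof}
The conjugates of $Z^J$ generate ${\rm Sp}(4,F)$, so $Z^J$ acts non-trivially on $V$. Its non-trivial characters are conjugate under the diagonal torus, so $W=V_{Z^J,\psi}\neq0$ by (A).

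Apply (C) to $N_Q$ and the group $\{k(1,g)\}\cong\SL(2,F)$. We get $W=\Sch(F)\otimes W_0$, where $W_0$ is a non-zero representation of $\widetilde\SL(2,F)$ on which the kernel of the covering acts non-trivially. The group $N_1=\{n(0,0,x)\}$ lifts to the cover, and $n(z,y,x)$ acts on $\Sch(F)$ as multiplication by $\psi(z+2ys+xs^2)$. For $S=\diag(1,a)$, evaluation at $s=0$ therefore gives
$$
 V_{N,\theta}\cong(W_0)_{N_1,\psi^a}.
$$
Suppose this vanishes for all $a\neq0$. Then $N_1$ acts trivially on $W_0$, by (A). The conjugates of $N_1$ generate $\SL(2,F)$, so the kernel of the representation $W_0$ maps isomorphically onto $\SL(2,F)$. This is impossible, since the cover does not split.

Hence $V_{N,\theta}\neq0$ for some non-degenerate $\theta$. If $\theta$ is non-split, this module is a direct sum of characters of $T$. If $\theta$ is split, it has a character as a quotient by Lemma \ref{exchange} and Proposition \ref{split}. The last assertion is Proposition \ref{split} i) with $e(V)=0$.
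\end{proof}

\subsection{The table}

\begin{theorem}\label{table}
The representations below have a $(\Lambda,\theta)$-Bessel functional exactly in the cases shown. Throughout, $\Lambda$ ranges over the characters of $T$ that agree with the central character on $F^\times$. A pair $(\lambda_1,\lambda_2)$ stands for the character $\diag(a,b,b,a)\mapsto\lambda_1(a)\lambda_2(b)$. Moreover, any supercuspidal irreducible representation has split functionals for all $\Lambda$ if it is generic, and for no $\Lambda$ otherwise.
\end{theorem}

{\small
$$
\renewcommand{\arraystretch}{1.12}
\begin{array}{llcc}
\toprule
\text{type}&\text{representation}&L=F\times F&L\text{ a field}\\
\midrule
{\rm I}&\chi_1\times\chi_2\rtimes\sigma&\text{all}&\text{all}\\
\midrule
{\rm IIa}&\chi\St\rtimes\sigma&\text{all}&\Lambda\neq(\chi\sigma)_L\\
{\rm IIb}&\chi\triv\rtimes\sigma&(\chi\sigma)_L&(\chi\sigma)_L\\
\midrule
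{\rm IIIa}&\chi\rtimes\sigma\St&\text{all}&\text{all}\\
{\rm IIIb}&\chi\rtimes\sigma\triv&(\chi\sigma,\sigma),\ (\sigma,\chi\sigma)&\text{none}\\
\midrule
{\rm IVa}&\sigma\St_{\GSp(4)}&\text{all}&\Lambda\neq\sigma_L\\
{\rm IVb}&L(\nu^2,\nu^{-1}\sigma\St)&\sigma_L&\sigma_L\\
{\rm IVc}&L(\nu^{3/2}\St,\nu^{-3/2}\sigma)&(\nu^{\pm1}\sigma,\nu^{\mp1}\sigma)&\text{none}\\
{\rm IVd}&\sigma1_{\GSp(4)}&\text{none}&\text{none}\\
\midrule
{\rm Va}&\delta([\xi,\nu\xi],\nu^{-1/2}\sigma)&\text{all}&\Lambda\neq\sigma_L,\ (\xi\sigma)_L\\
{\rm Vb}&L(\nu^{1/2}\xi\St,\nu^{-1/2}\sigma)&\sigma_L&\sigma_L,\text{ if }L\not\cong E\\
{\rm Vc}&L(\nu^{1/2}\xi\St,\xi\nu^{-1/2}\sigma)&(\xi\sigma)_L&(\xi\sigma)_L,\text{ if }L\not\cong E\\
{\rm Vd}&L(\nu\xi,\xi\rtimes\nu^{-1/2}\sigma)&\text{none}&\sigma_L,\text{ if }L\cong E\\
\midrule
{\rm VIa}&\tau(S,\nu^{-1/2}\sigma)&\text{all}&\Lambda\neq\sigma_L\\
{\rm VIb}&\tau(T,\nu^{-1/2}\sigma)&\text{none}&\sigma_L\\
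{\rm VIc}&L(\nu^{1/2}\St,\nu^{-1/2}\sigma)&\sigma_L&\text{none}\\
{\rm VId}&L(\nu,\one\rtimes\nu^{-1/2}\sigma)&\sigma_L&\text{none}\\
\midrule
{\rm VII}&\chi\rtimes\pi&\text{all}&\text{all}\\
\midrule
{\rm VIIIa}&\tau(S,\pi)&\text{all}&\Hom_T(\pi,\Lambda)\neq0\\
{\rm VIIIb}&\tau(T,\pi)&\text{none}&\Hom_T(\pi,\Lambda)=0\\
\midrule
{\rm IXa}&\delta(\nu\xi,\nu^{-1/2}\pi(\mu))&\text{all}&\text{all, except }\mu,\mu'\text{ if }L\cong E\\
{\rm IXb}&L(\nu\xi,\nu^{-1/2}\pi(\mu))&\text{none}&\mu\text{ and }\mu',\text{ if }L\cong E\\
\midrule
{\rm X}&\pi\rtimes\sigma&\text{all}&\Hom_T(\sigma\pi,\Lambda)\neq0\\
\midrule
{\rm XIa}&\delta(\nu^{1/2}\pi,\nu^{-1/2}\sigma)&\text{all}&\Lambda\neq\sigma_L\text{ and }\Hom_T(\sigma\pi,\Lambda)\neq0\\
{\rm XIb}&L(\nu^{1/2}\pi,\nu^{-1/2}\sigma)&\sigma_L&\sigma_L,\text{ if }\Hom_T(\pi,\one)\neq0\\
\midrule
{\rm Va}^*&\delta^*([\xi,\nu\xi],\nu^{-1/2}\sigma)&\text{none}&\sigma_L,\text{ if }L\cong E\\
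{\rm XIa}^*&\delta^*(\nu^{1/2}\pi,\nu^{-1/2}\sigma)&\text{none}&\sigma_L,\text{ if }\Hom_T(\pi^\JL,\one)\neq0\\
\bottomrule
\end{array}
$$
}

\begin{proof}
By Proposition \ref{split}, the split entry is ``all'' for generic $V$, and is read off from $e(V)$ otherwise. This covers the supercuspidal representations, for which $e(V)=0$. The non-split entry is read off from $b(V)$. So it suffices to compute the additive invariant
$$
 \langle V\rangle=(e(V);\ b(V)).
$$
For induced representations it is given by \eqref{eind}, Lemma \ref{open} and \eqref{toric}. After a twist we may take $\sigma=\one$.

\medskip\noindent
\underline{I, II, III, VII, X}: These are induced representations, and we obtain
\begin{align*}
 \langle{\rm I}\rangle&=(\nu^{1/2}(\one+\chi_1)(\one+\chi_2);\ \Sigma),&
 \langle{\rm VII}\rangle&=(0;\ \Sigma),\\
 \langle{\rm IIa}\rangle&=(\nu^{1/2}(\one+\chi^2)+\nu\chi;\ \Sigma-\chi_L),&
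 \langle{\rm IIb}\rangle&=(\chi;\ \chi_L),\\
 \langle{\rm IIIa}\rangle&=(\nu+\nu\chi;\ \Sigma),&
 \langle{\rm IIIb}\rangle&=(\one+\chi;\ 0),\\
 \langle{\rm X}\rangle&=(\nu^{1/2}(\one+\omega_\pi);\ [\pi]).
\end{align*}

\noindent
\underline{IV}: Clearly $\langle{\rm IVd}\rangle=(0;0)$. The three identities for this group in \eqref{relations} give, in turn,
$$
 \langle{\rm IVb}\rangle=(\one;\ \one),\qquad
 \langle{\rm IVc}\rangle=(\nu+\nu^{-1};\ 0),\qquad
 \langle{\rm IVa}\rangle=(\nu^2;\ \Sigma-\one).
$$

\noindent
\underline{V, VI, XI}: By Corollary \ref{eSK} and Proposition \ref{radon}, $\langle\SK(\pi)\rangle=(\one;[\pi^T])$. By \eqref{toric} we have $\St^T=0$, while $\eta=\dim(\xi\St)^T$ is $0$ if $L\cong E$ and $1$ otherwise. Subtracting from $\langle\nu^{1/2}\pi\rtimes\nu^{-1/2}\rangle$ gives the generic constituents:
\begin{align*}
 \langle{\rm Vb}\rangle&=(\one;\ \eta\one),&
 \langle{\rm Va}\rangle&=(\nu+\nu\xi;\ \Sigma-\xi_L-\eta\one),\\
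 \langle{\rm VIc}\rangle&=(\one;\ 0),&
 \langle{\rm VIa}\rangle&=(\nu+\nu;\ \Sigma-\one),\\
 \langle{\rm XIb}\rangle&=(\one;\ [\pi^T]),&
 \langle{\rm XIa}\rangle&=(\nu;\ [\pi]-[\pi^T]).
\end{align*}
Twisting gives $\langle{\rm Vc}\rangle=(\xi;\ \eta\,\xi_L)$. Then \eqref{relations} gives, in turn,
$$
 \langle{\rm Vd}\rangle=(0;\ (1-\eta)\one),\qquad
 \langle{\rm VId}\rangle=(\one;\ 0),\qquad
 \langle{\rm VIb}\rangle=(0;\ \one).
$$

\noindent
\underline{VIII}: Here $e=0$. By \eqref{lifts}, Lemma \ref{weil} and \eqref{toric}, $b({\rm VIIIb})=[\pi^\JL]=\Sigma-[\pi]$. Since $b(\one\rtimes\pi)=\Sigma$, we get $b({\rm VIIIa})=[\pi]$.

\medskip\noindent
\underline{IX}: Again $e=0$, so IXb has no split functional. By Lemmas \ref{weil} and \ref{IXb}, a non-split functional of IXb must have $L\cong E$ and $\Lambda\in\{\mu,\mu'\}$, each with multiplicity at most one. One of the two characters occurs by Theorem \ref{existence}, and then both occur by \eqref{galois}. Finally, $b({\rm IXa})=\Sigma-b({\rm IXb})$.

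\medskip\noindent
\underline{Va$^*$, XIa$^*$}: By \eqref{lifts} and Lemma \ref{weil}, only $\Lambda=\one$ can occur. It occurs for Va$^*$ exactly when $\xi_L=\one$, that is, when $L\cong E$. It occurs for XIa$^*$ exactly when it occurs in $[\pi^\JL]$.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{uniqueness}
Let $V$ be an irreducible, admissible representation of $G$. Then
$$
 \dim\Hom_{TN}(V,\Lambda\otimes\theta)\leq1
$$
for every $\Lambda$ in each of the following cases.
\begin{enumerate}
\item $\theta$ is split.
\item $\theta$ is non-split, and $V$ is non-supercuspidal or of type ${\rm Va}^*$ or ${\rm XIa}^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
i) We use Proposition \ref{split} and the values of $e(V)$ just computed. For non-generic $V$ no character is repeated in $e(V)$; for IIIb this holds because $\chi\neq\one$. For generic $V$ it suffices to see that $\lambda_1\lambda_2\omega^{-1}\neq\one$ whenever $\lambda_1$ and $\lambda_2$ occur in $e(V)$. There is nothing to check if $e(V)=0$, in particular if $V$ is supercuspidal. In the other cases $\lambda_1\lambda_2\omega^{-1}$ takes the following values.
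$$
\begin{array}{ll}
\toprule
{\rm I}&\nu\chi_1^{i}\chi_2^{k}\quad\text{with }i,k\in\{0,\pm1\}\\
{\rm IIa}&\nu,\quad\nu^2,\quad\nu\chi^{\pm2},\quad\nu^{3/2}\chi^{\pm1}\\
{\rm IIIa}&\nu^2,\quad\nu^2\chi^{\pm1}\\
{\rm X}&\nu,\quad\nu\omega_\pi^{\pm1}\\
{\rm IVa,\ Va,\ VIa,\ XIa}\quad&\text{among }\ \nu^4,\quad\nu^2,\quad\nu^2\xi\\
\bottomrule
\end{array}
$$
By \eqref{conditions}, none of these characters is trivial.

ii) A non-supercuspidal $V$ is a subquotient of some $\pi\rtimes\sigma$ or $\chi\rtimes\pi$ with $\pi$ irreducible. For these, $b$ is multiplicity-free by Lemma \ref{open} and \eqref{toric}. For Va$^*$ and XIa$^*$, it is multiplicity-free by Lemma \ref{weil} and \eqref{toric}.
\end{proof}

\end{document}
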